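\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathrm{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Wind}{\mathrm{Wind}_N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\title{Mean, Variance and Central Limit Theorem for the Winding Number\\ of Isotropic 2-Matrix Models in the Class AIII}
\author{Claude}
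\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The winding number of $p\mapsto\det(a(p)K_1+b(p)K_2)$ labels the phase of a disordered one-dimensional chiral Hamiltonian. Yahiaoui and Kieburg expanded its mean for Muttalib--Borodin matrices and asked whether its distribution is universal. We answer this question for bi-unitarily invariant matrices with prescribed singular values, whose eigenvalues are in general not determinantal, and for P\'olya ensembles. The winding number is asymptotically Gaussian. Its variance is $\sqrt N$ times a weighted length of the curve $a/b$ in the metric defined by the limiting eigenvalue density. For both families we also determine the mean up to $o(1)$ when this curve lies in the bulk of the spectrum.
\end{abstract}

\section{Introduction}

A gapped one-dimensional quantum system with chiral symmetry and without time-reversal symmetry belongs to the class AIII of Altland and Zirnbauer \cite{AZ}. Its topological phase is labelled by an integer: the number of turns that the determinant of the off-diagonal block of the Bloch Hamiltonian makes around the origin while the quasi-momentum crosses the Brillouin zone. Disorder makes this integer random. One would like to know which features of its law persist when the size $N$ of the block grows.

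The question has been studied in additive 2-matrix models, where the block is $a(p)K_1+b(p)K_2$. For Ginibre matrices, Braun et al.\ \cite{BHWGG} found the distribution for trigonometric $a,b$. Hahn et al.\ computed the partition function \cite{HKGG1} and obtained a Gaussian limit on the scale $N^{1/4}$ for coefficients without multicritical points \cite{HKGG2}. The trigonometric quaternionic Ginibre model was treated recently in \cite{THGGK}. Yahiaoui and Kieburg \cite{YK} went beyond Gaussian matrices. They computed the partition function for P\'olya ensembles and the first two terms of the mean for Muttalib--Borodin ensembles. They left open the universality of the distribution itself.

The winding number is a weighted count of eigenvalues of $K_1^{-1}K_2$. Perimeter laws for the variance of such counts are known for Ginibre matrices \cite{Rider} and for random normal matrices \cite{ABE,MMO}, where the central limit theorem follows from Soshnikov's theorem \cite{Sos}. All these results rest on a determinantal or Pfaffian structure. For matrices with independent entries, hyperuniformity was proved only recently \cite{CEK}. For the single ring ensembles $U\Sigma V$ of \cite{GKZ}, we know of no earlier limit theorem for the fluctuations of eigenvalue counts.

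We prove the central limit theorem, with an explicit variance, for bi-unitarily invariant source matrices with prescribed singular values. We assume only that the singular values have limiting distributions, not both degenerate, together with a logarithmic moment bound if $a$ or $b$ vanishes. Outliers and unbounded spectra are allowed. The curve $a/b$ may cross or touch the spectral edges, provided it does not lie on a circle centred at the origin. The same proof covers P\'olya ensembles. We also extend the two-term expansion of the mean in \cite{YK} to both families, for curves in the bulk.

We start from the eigenvalue density of Kieburg and K\"osters \cite{KK1}. It reduces every eigenvalue average to an average over the diagonal of a triangular factorisation, which extends Kostlan's description of the moduli \cite{Kos}. The diagonal entries are dependent. We control them through an exchange symmetry and the FKG inequality on Gelfand--Tsetlin patterns. The use of angular Fourier modes goes back to \cite{Rider} in the Ginibre case, and our saddle point analysis of spherical functions is close to \cite{GP,GS}.

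Section~\ref{sec:main} describes the models and states the results. Section~\ref{sec:finite} proves the finite-$N$ identities, and Section~\ref{sec:radial} studies the triangular factor at large $N$. The mean and the fluctuations are treated in Sections~\ref{sec:mean} and~\ref{sec:clt}. We conclude in Section~\ref{sec:concl}. The appendices contain the Mellin transform computations.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Winding number of a determinantal curve}

Let $a,b:\Sp\to\C$ be real-analytic functions without common zero, neither of them identically zero. For invertible $N\times N$ matrices $K_1,K_2$ put
\[
K(p)=a(p)K_1+b(p)K_2,\qquad \kappa=a/b,\qquad Y=K_1^{-1}K_2 ,
\]
and let $\Wind$ be the winding number of $p\mapsto\det K(p)$ around the origin. We use the coordinates $z=e^{y/2+i\theta}$ on $\C^*$ and write $z_j=e^{y_j/2+i\theta_j}$ for the eigenvalues of $Y$. Since $\det K=\det K_1\prod_j(a+z_jb)$, we have
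\begin{equation}\label{linear}
\Wind=\sum_{j=1}^N n(z_j),\qquad n(z)=\text{winding number of }p\mapsto a(p)+zb(p).
\end{equation}
The function $n$ is bounded and locally constant off the curve $\Gamma=-\kappa(\Sp)\subset\mathbb{CP}^1$. Let $J(z)$ be the modulus of its jump across $\Gamma$ at $z$. Thus $J=1$ on an arc that is traced exactly once.

The forms $\dd\arg a=\operatorname{Im}(\dd a/a)$ and $\dd\arg b$ extend smoothly across the zeros of $a$ and $b$. For a distribution function $G$ we set
\begin{equation}
\mathcal W[G]=\frac1{2\pi}\oint_{\Sp}\Big(G(\ln|\kappa|^2)\,\dd\arg a+\big[1-G(\ln|\kappa|^2)\big]\,\dd\arg b\Big).
\end{equation}

\subsection{Isotropic and P\'olya 2-matrix models}

A random matrix in $\mathrm{GL}_N(\C)$ is \emph{isotropic} if its law is invariant under left and right multiplication by unitary matrices. Write $Y=UL$, with $U$ unitary and $L$ lower triangular with positive diagonal. We call
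\[
\xi_k=\ln L_{kk}^2,\qquad 1\le k\le N,
\]
the \emph{radial variables} of $Y$.

For a probability measure $\mu$ on $(0,\infty)$ and $\tau\in(0,1)$, define $u_\mu$ and $\ell_\mu$ by
\begin{equation}
\int\frac{e^{u_\mu(\tau)}}{e^{u_\mu(\tau)}+x}\,\mu(\dd x)=\tau,\qquad \ell_\mu(\tau)=u_\mu(\tau)-\ln\frac{\tau}{1-\tau}.
\end{equation}
With $P=e^{u_\mu}/(e^{u_\mu}+x)$ we have $\ell_\mu'=1/\int P(1-P)\dd\mu-1/(\tau(1-\tau))$. By Jensen's inequality this is positive unless $\mu$ is a point mass. The function $e^{\ell_\mu/2}$ is the radial quantile function of the Haagerup--Larsen law \cite{HL}. We consider two models.

\medskip
\noindent\textbf{Model (A): prescribed singular values.} The matrices $K_1,K_2$ are independent and isotropic, with deterministic singular values. The empirical measures $\mu_{i,N}$ of their squared singular values converge weakly to probability measures $\mu_i$ on $(0,\infty)$, not both point masses. We set
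\[
\ell_N(\tau)=\ell_{\mu_{2,N}}(\tau)-\ell_{\mu_{1,N}}(1-\tau),\qquad \ell(\tau)=\ell_{\mu_2}(\tau)-\ell_{\mu_1}(1-\tau).
\]

\noindent\textbf{Model (B): P\'olya ensembles.} The matrices $K_1,K_2$ are independent multiplicative P\'olya matrices \cite{KK2,YK} with weights $\omega_1,\omega_2$, which may depend on $N$. The functions $e^{-x}\omega_i(e^{-x})$ are P\'olya frequency functions of infinite order, and the Mellin transforms $\mathcal M[\omega_i]$ are finite on $[1,N]$. We set
\[
\beta_N(\lambda)=\ln\big(\mathcal M[\omega_1](N+1-\lambda)\,\mathcal M[\omega_2](\lambda)\big),\qquad \ell_N(\tau)=\beta_N'(N\tau+\tfrac12),
\]
and assume that $\ell_N$ converges pointwise on $(0,1)$ to a finite non-constant function $\ell$. By \cite{KK1,KK2}, $Y$ is isotropic with eigenvalue density proportional to $|\Delta(z)|^2\prod_j\widehat\omega(|z_j|^2)$. Here $\Delta$ is the Vandermonde determinant, $y\mapsto\widehat\omega(e^y)$ is log-concave, and $\mathcal M[\widehat\omega]$ is proportional to $e^{\beta_N}$.

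\medskip
In both models $\ell$ is analytic with $\ell'>0$; for (B) see Section~\ref{sec:polya}. Let $F_N$ and $F$ be the inverse functions of $\ell_N$ and $\ell$, extended by $0$ and $1$. The open spectral ring and the limiting eigenvalue density are
\[
\mathcal R=\{z:\ \ln|z|^2\in\ell((0,1))\},\qquad \rho(z)=\frac{F'(\ln|z|^2)}{\pi|z|^2}\,\mathbf 1_{\mathcal R}(z).
\]
For large $N$, almost surely no eigenvalue lies on $\Gamma$. If $|\kappa|$ is not constant, this follows from rotation invariance. Otherwise it follows from Lemma~\ref{lem:law}, because the $\xi_k$ have no atoms: in model (A) they are non-constant real-analytic functions of the Haar factors.

\subsection{Main results}

For a function $\phi$ on $\C^*$ write $\phi_m(y)=\frac1{2\pi}\int_0^{2\pi}\phi(e^{y/2+i\theta})e^{-im\theta}\dd\theta$. Our first result holds at finite $N$.

\begin{theorem}\label{thm:finite}
Let $Y$ be isotropic and let $\phi$ be bounded and measurable. Then
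\begin{equation}\label{det}
\E\prod_{j=1}^N\phi(z_j)=\E\det M(\phi),\qquad M(\phi)_{kl}=\phi_{k-l}(\xi_k)\,e^{(l-k)\xi_k/2}.
\end{equation}
If almost surely no eigenvalue lies on $\Gamma$, then
\begin{equation}\label{meanexact}
\E\,\Wind=N\,\mathcal W[\Upsilon_N/N],\qquad \Upsilon_N(t)=\sum_{k=1}^N\PP(\xi_k\le t).
\end{equation}
\end{theorem}

For prescribed singular values the Mellin transform of $e^{\xi_k}$ is explicit, see Lemma~\ref{lem:mellin}. The next result concerns the mean at large $N$.

\begin{theorem}\label{thm:mean}
In models (A) and (B) we have $N^{-1}\E\,\Wind\to\mathcal W[F]$. Moreover $\Upsilon_N(t)=NF_N(t)+o(1)$, locally uniformly for $t\in\ell((0,1))$. In particular, if $\Gamma\subset\mathcal R$, then
\begin{equation}
\E\,\Wind=N\,\mathcal W[F_N]+o(1).
\end{equation}
\end{theorem}

For prescribed singular values, the formula of free probability evaluated at the empirical measures therefore needs no constant correction. The case studied in \cite{YK} is the following.

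\begin{corollary}\label{cor:MB}
Let $\omega_1(t)=\omega_2(t)\propto t^\delta e^{-t^\gamma}$, with $\gamma>0$ and $\delta>-1$. Then $F(t)=1/(1+e^{-\gamma t})$ and, whether or not $a$ and $b$ have zeros,
\begin{equation}\label{MB}
\E\,\Wind=N\,\mathcal W[F]+\frac{2\delta+1-\gamma}{2}\cdot\frac1{2\pi}\oint_{\Sp}\frac{|a|^{2\gamma}-|b|^{2\gamma}}{|a|^{2\gamma}+|b|^{2\gamma}}\,\dd\arg\kappa+o(1).
\end{equation}
\end{corollary}

\begin{remark}
The leading term agrees with \cite{YK}. The constant term has the opposite sign in the arXiv version of that paper. Our sign can be checked directly for $\gamma=1$ and $\delta\in\mathbb N$. In that case $\PP(\xi_k\le t)=\PP(B\ge k+\delta)$, where $B$ is binomial with parameters $N+2\delta$ and $F(t)$. Hence $\Upsilon_N=NF+\delta(2F-1)$ up to an exponentially small error.
\end{remark}

Our main result is the universality of the fluctuations.

\begin{theorem}\label{thm:clt}
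Consider model (A) or (B). If $ab$ has a zero on $\Sp$, assume that
\begin{equation}\label{tail}
\sup_N\frac1N\,\E\sum_{j=1}^N|y_j|^r<\infty\qquad\text{for some }r>1.
\end{equation}
If $|\kappa|$ is constant, assume that $\Gamma\subset\mathcal R$. Then
\begin{equation}\label{sigma}
\frac{\Var\Wind}{\sqrt N}\longrightarrow\sigma^2:=\frac1{2\pi}\int_\Gamma J(z)^2\sqrt{\rho(z)}\,|\dd z|<\infty ,
\end{equation}
and $N^{-1/4}(\Wind-\E\,\Wind)$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{theorem}

In model (A), condition \eqref{tail} holds when $\int|\ln x|^r\dd\mu_{i,N}$ is bounded for $i=1,2$, by the inequalities of Weyl and Horn.

\begin{remark}
Any pair of independent isotropic matrices has prescribed singular values after conditioning on them. Suppose the hypotheses of model (A) hold almost surely and $\Gamma\subset\mathcal R$. Then $N^{-1/4}(\Wind-N\mathcal W[F_N])$ converges in law to $\mathcal N(0,\sigma^2)$, where the centring is now an explicit function of the random singular values.
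\end{remark}

\begin{example}
Let $K_1$ be Haar unitary, let $b=1$, and let $-a$ parametrise an analytic Jordan curve counterclockwise. Then $\Wind$ counts the eigenvalues of $K_2$ inside that curve. Theorem~\ref{thm:clt} thus gives the perimeter law and the central limit theorem for single ring ensembles, with the constant found for normal matrices in \cite{MMO}.

For the weights of Corollary~\ref{cor:MB}, condition \eqref{tail} holds and
\[
\sigma^2=\frac{\sqrt\gamma}{2\pi^{3/2}}\int_\Gamma J(z)^2\,\frac{|z|^{\gamma-1}}{1+|z|^{2\gamma}}\,|\dd z| .
\]
For $\gamma=1$, $a=\cos\varphi$ and $b=\sin\varphi$, where $p=e^{i\varphi}$, we have $J=2$ on the real line. This gives the value $\sigma^2=2/\sqrt\pi$ of \cite{BHWGG}.
\end{example}

Below, $c$ and $C$ denote positive constants independent of $N$, and $\Phi$ is the standard normal distribution function.

\section{Finite-$N$ identities and proof of Theorem~\ref{thm:finite}}\label{sec:finite}

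\subsection{Eigenvalues and radial variables}

The first lemma restates the eigenvalue density of \cite{KK1} in a form that allows prescribed singular values.

\begin{lemma}\label{lem:law}
For isotropic $Y$ there is a unique permutation-invariant measure $\mathfrak a$ on $\R^N$ such that the randomly labelled eigenvalues have the law
\begin{equation}\label{evlaw}
\frac1{N!}\,|\Delta(z)|^2\,e^{\sum_ky_k}\,\mathfrak a(\dd y)\prod_k\frac{\dd\theta_k}{2\pi}.
\end{equation}
The vector $\xi$ has the law $e^{\sum_kk\xi_k}\mathfrak a(\dd\xi)$. The multisets $\{y_j\}$ and $\{\xi_k\}$ have the same law.
\end{lemma}

\begin{proof}
Suppose first that $Y$ has a bi-unitarily invariant density $f$. Put $A(z)=\int f(\diag z+T)\,\dd T$, where $T$ is strictly lower triangular. Then $A$ depends only on the moduli $|z_k|$.

It is also symmetric. Exchanging the diagonal entries of a triangular $2\times2$ block preserves its singular values. So two adjacent entries of $z$ can be exchanged by unitaries acting on two rows and two columns, and these preserve Lebesgue measure on the other entries of $T$.

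The Schur decomposition has Jacobian $|\Delta(z)|^2$, and the decomposition $Y=UL$ has Jacobian $\prod_kL_{kk}^{2k-1}$. Both laws therefore have the stated form, with $\mathfrak a\propto A\,\dd y$. The angular average of $|\Delta(z)|^2e^{\sum y_k}$ is $\sum_{\pi\in S_N}e^{\sum_k\pi(k)y_k}$. This fixes the constant in \eqref{evlaw} and gives both uniqueness and the last assertion.

The statement is preserved by weak limits of laws supported in a fixed compact subset of $\mathrm{GL}_N(\C)$. It thus holds for prescribed singular values, and in general by mixing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By symmetry, $\overline{\Delta(z)}/N!$ may be replaced by $\prod_k\bar z_k^{k-1}$ when a symmetric function is integrated against \eqref{evlaw}. Then integrate row $k$ of $\Delta(z)=\det[z_k^{l-1}]$ over $\theta_k$, using
\[
e^{y}\int_0^{2\pi}\bar z^{k-1}z^{l-1}\phi(z)\frac{\dd\theta}{2\pi}=e^{ky}\,\phi_{k-l}(y)\,e^{(l-k)y/2}.
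\]
This gives \eqref{det}. Every term converges absolutely, by the Cauchy--Schwarz inequality and the symmetry of $\mathfrak a$.

By rotation invariance, $\E\,\Wind=\sum_k\E\,n_0(\xi_k)$. The angular average of $\dd\arg(a+zb)$ is $\dd\arg a$ for $|z|<|\kappa|$ and $\dd\arg b$ for $|z|>|\kappa|$. Fubini's theorem applies, since the angular integral of $|a+zb|^{-1}$ has only logarithmic singularities in $p$. Hence $n_0(y)=\mathcal W[\mathbf 1_{[y,\infty)}]$, and \eqref{meanexact} follows.
\end{proof}

\subsection{Exchange identities}

For fixed $m\ge1$ write $D_k=\xi_{k+m}-\xi_k$. Sums involving $D_k$ run over $1\le k\le N-m$.

\begin{lemma}\label{lem:exchange}
Let $Y$ be isotropic. The variables $\xi_k$ increase stochastically with $k$. For every bounded nondecreasing $\Psi$,
\begin{equation}\label{exch}
\sum_k\E\Big[|\Psi(\xi_{k+m})-\Psi(\xi_k)|\tanh\frac{m|D_k|}2\Big]\le m\,(\sup\Psi-\inf\Psi).
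\end{equation}
For bounded $g$, the statistic $X=\sum_jg(y_j)e^{im\theta_j}$ satisfies
\begin{align}
\E|X|^2&\le2\sum_{k=1}^N\E|g(\xi_k)|^2,\label{crude}\\
\E|X|^2&\le m\|g\|_\infty^2+\sum_k\E\Big[|g(\xi_{k+m})-g(\xi_k)|^2+|g(\xi_k)g(\xi_{k+m})|\tanh^2\frac{mD_k}2\Big].\label{fine}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:law}, the law of $(\xi_k,\xi_{k+m})$ is $e^{mD_k/2}$ times a measure that is symmetric in the two coordinates. Let $G$ be a bounded function of this pair, with symmetric part $G_{\rm s}$ and antisymmetric part $G_{\rm a}$. Then
\[
\E\,G_{\rm a}=\E\big[G_{\rm a}\tanh(mD_k/2)\big],\qquad \E\big[Ge^{-mD_k/2}\big]=\E\big[G_{\rm s}\sech(mD_k/2)\big].
\]
Apply the first identity to $\Psi(\xi_{k+m})-\Psi(\xi_k)$. Its expectation equals the $k$th summand in \eqref{exch}, so it is nonnegative. The sum over $k$ telescopes, which gives \eqref{exch}.

Next take $\phi=1+s\,ge^{im\theta}+s'\,\bar ge^{-im\theta}$ in \eqref{det} and compare the coefficients of $ss'$. With the second identity this gives
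\[
\E|X|^2=\sum_{k=1}^N\E|g(\xi_k)|^2-\sum_k\E\Big[\operatorname{Re}\big(\overline{g(\xi_k)}g(\xi_{k+m})\big)\sech\frac{mD_k}2\Big].
\]
Now \eqref{crude} follows from $\sech\le1$. For \eqref{fine}, complete the square and use $1-\sech\le\tanh^2$.
\end{proof}

\section{The radial variables at large $N$}\label{sec:radial}

We say that $k$ is in the \emph{bulk} if $k/N$ lies in a fixed, arbitrary compact interval $B\subset(0,1)$. Constants may depend on $B$. The proofs of Theorems~\ref{thm:mean} and~\ref{thm:clt} use the models only through the following proposition.

\begin{proposition}\label{prop:radial}
In models (A) and (B) the following hold for large $N$.
\begin{enumerate}
\item[(P1)] If $k\ne l$ and $f,g$ are bounded and nondecreasing, then $\Cov(f(\xi_k),g(\xi_l))\le0$.
\item[(P2)] The functions $\ell_N$ are analytic and converge uniformly to $\ell$ on a complex neighbourhood of $B$. In the bulk, $\xi_k$ has a log-concave density. There is $\varepsilon_0>0$ such that, uniformly in the bulk and for complex $|s|\le\varepsilon_0N$,
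\begin{equation}\label{cgf}
\ln\E e^{s\xi_k}=\int_0^s\ell_N\Big(\frac{k-\frac12+s'}N\Big)\dd s'+o\Big(\frac{|s|}N\Big)+O\Big(\frac{|s|^2}{N^2}\Big).
\end{equation}
\item[(P3)] Uniformly in $t$ and in the bulk,
\[
\big\|\PP(\xi_k\le t\mid\xi_1,\dots,\xi_{k-1})-\PP(\xi_k\le t)\big\|_{L^2}\le CN^{-1/2}\ln N.
\]
\item[(P4)] $\sup_t\sum_{k=1}^N\PP(|\xi_k-t|\le N^{-1/2})\le C\sqrt N$.
\end{enumerate}
\end{proposition}

We record some consequences. Put $t_k=\ell_N((k-\frac12)/N)$. By (P2), in the bulk,
\begin{equation}\label{subg}
\E e^{s(\xi_k-t_k)}\le Ce^{Cs^2/N}\quad(s\in\R,\ |s|\le\varepsilon_0N),\qquad c\le N(t_{k+1}-t_k)\le C.
\end{equation}
If $k/N\to\tau$, then $\sqrt N(\xi_k-t_k)$ converges in law to $\mathcal N(0,\ell'(\tau))$. By (P3), any fixed number of these variables with distinct bulk indices are asymptotically independent. Finally, let $I\subset\ell((0,1))$ be compact. By \eqref{subg} and stochastic monotonicity there is $\delta_0>0$ with
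\begin{equation}\label{outside}
\PP(\xi_k\ge\min I)\le e^{-cN}\ \ (k\le\delta_0N),\qquad \PP(\xi_k\le\max I)\le e^{-cN}\ \ (k\ge(1-\delta_0)N).
\end{equation}

\subsection{P\'olya ensembles}\label{sec:polya}

In model (B) the measure $\mathfrak a$ is a product measure. So the $\xi_k$ are independent, with log-concave densities proportional to $e^{ky}\widehat\omega(e^y)$, and $\ln\E e^{s\xi_k}=\beta_N(k+s)-\beta_N(k)$. This gives (P1), (P3) and \eqref{cgf}.

By Schoenberg's theorem \cite{Sch}, the Laplace transform of an integrable P\'olya frequency function of infinite order is the reciprocal of an entire function $Ce^{-c_0s^2+c_1s}\prod_j(1+d_js)e^{-d_js}$, with $c_0\ge0$ and real $c_1,d_j$. Hence
\[
\beta_N''(\lambda)=c_N+\sum_j(\lambda-\lambda_j^*)^{-2},\qquad c_N\ge0,\quad\lambda_j^*\in\R\setminus[1,N].
\]
Comparing term by term, we get $\ell_N'\ge\frac14\ell_N'(\frac12)$ on the real domain of $\ell_N$, and $|\ell_N'|\le C\ell_N'(\frac12)$ on a complex neighbourhood of $B$. As $\ell$ is finite and non-constant, $\ell_N'(\frac12)$ is bounded above and away from zero. Vitali's theorem gives the rest of (P2), and $\ell'>0$. We also obtain
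\begin{equation}\label{varB}
\Var\xi_k=\beta_N''(k)\ge c/N\qquad(1\le k\le N).
\end{equation}

\subsection{Prescribed singular values: negative dependence}

The radial variables of a product $Y_1Y_2$ of independent isotropic matrices have the law of the sum of those of the factors. Indeed, if $Y_2=U_2L_2$, then $Y_1U_2$ has the law of $Y_1$ and is independent of $L_2$. In model (A) we thus realise $\xi$ as the sum of the independent radial vectors of $K_1^{-1}$ and $K_2$.

Consider one factor $Y_0$, with squared singular values $x_1<\dots<x_N$. Coinciding values are obtained by continuity. Let $x^{[k]}$ be the spectrum of the block of $Y_0^\dagger Y_0$ on the indices $k,\dots,N$, and put $S_k=\sum_i\ln x_i^{[k]}$. For this factor, $S_k=\xi_k+\dots+\xi_N$.

By \cite{Bar}, $(x^{[2]},\dots,x^{[N]})$ is uniformly distributed on the polytope of interlacing arrays with top row $x$. In logarithmic coordinates, the array has density proportional to $\exp(\sum_kk\xi_k)$ on a polytope $\mathcal P$. So $\mathfrak a$ is a multiple of the image of Lebesgue measure on $\mathcal P$, and $\xi$ is log-concave. Lemma~\ref{lem:saddle} gives \eqref{cgf} for each factor. Since $\ell_\mu(\tau)$ becomes $-\ell_\mu(1-\tau)$ under $x\mapsto1/x$, adding the two factors proves (P2).

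The polytope $\mathcal P$ is closed under coordinatewise maxima and minima. The FKG inequality \cite{KR} therefore applies to every log-linear density on $\mathcal P$: increasing functions are nonnegatively correlated. Let $k\ne l$, and choose a permutation $\pi$ with $\pi(N)=k$ and $\pi(1)=l$. As $\mathfrak a$ is symmetric, $(\xi_k,\xi_l)$ has the law of $(\xi_N,\xi_1)$ under the density proportional to $\exp(\sum_j\pi(j)\xi_j)$. But $\xi_N=S_N$ is increasing on $\mathcal P$, and $\xi_1=S_1-S_2$ is decreasing. This proves (P1) for one factor. The property passes to independent sums, by conditioning on one summand.

We need one more consequence of FKG. Suppose that $G$ is a function of $\ln x^{[k]}$ which is $\eta$-Lipschitz in each coordinate. Then $\eta S_k\pm G$ are both increasing, so $\Var G\le\eta^2\Var S_k$. Since $S_1$ is deterministic, Lemma~\ref{lem:mellin} gives
\[
\Var S_k=-\sum_{j<k\le l}\Cov(\xi_j,\xi_l)\le\sum_{j<k\le l}(l-j)^{-2}\le1+\ln N.
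\]
Therefore
\begin{equation}\label{conc}
\Var G\le\eta^2(1+\ln N).
\end{equation}

\subsection{Prescribed singular values: proof of (P3)}

Let $\mathcal F_k$ be generated by $x^{[1]},\dots,x^{[k]}$ for both factors. It determines $\xi_1,\dots,\xi_{k-1}$. For one factor put $d=N-k+1$ and $\alpha_i=1/x_i^{[k]}$, and write $\langle\cdot\rangle$ for the average over $1\le i\le d$. Given $\mathcal F_k$, the block on the indices $k,\dots,N$ is unitarily invariant, and $e^{-\xi_k}$ is a diagonal entry of its inverse. Conditionally on $\mathcal F_k$ we thus have, in law,
\begin{equation}\label{Z}
e^{-\xi_k}=Z:=\frac{\sum_i\alpha_iE_i}{\sum_iE_i},
\end{equation}
with independent standard exponential variables $E_i$.

Let $k$ be in the bulk. By interlacing and tightness of the singular values, a positive fraction of the $\alpha_i$ exceeds a positive constant, deterministically. For $s=\lfloor\varepsilon_0N\rfloor$ we have
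\[
\E[Z^s\mid\mathcal F_k]\ge(\max_i\alpha_i)^s\binom{d+s-1}{s}^{-1}\ge4^{-N}(\max_i\alpha_i)^s,
\]
while $\E Z^s\le C^N$ by Lemma~\ref{lem:saddle}. So there is a constant $C_0$ with $\PP(\max_i\alpha_i>C_0)\le e^{-N}$. We may therefore replace $\alpha_i$ by $\min(\alpha_i,C_0)$, and we still have $\langle\alpha\rangle\ge c$.

Write $\sum'$ for the sum over the two factors, and put
\[
A={\sum}'\ln\langle\alpha\rangle,\qquad V={\sum}'\Big(\frac{\langle\alpha^2\rangle}{\langle\alpha\rangle^2}-1\Big).
\]
Each summand is $O(1/N)$-Lipschitz in every coordinate, if we write $\max(\langle\alpha\rangle,c)$ for $\langle\alpha\rangle$. By \eqref{conc}, both $A$ and $V$ have variance $O(N^{-2}\ln N)$.

Now expand the logarithm of \eqref{Z}. By Bernstein's inequality, outside an event of conditional probability $O(N^{-2})$, the full variable $\xi_k$ satisfies
\[
-\xi_k=A+{\sum}'\,\frac1d\sum_i\Big(\frac{\alpha_i}{\langle\alpha\rangle}-1\Big)(E_i-1)+O\Big(\frac{\ln N}N\Big).
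\]
The middle term has conditional variance $V/d$. We must have $\E V\ge c$. Otherwise $\sqrt N(\xi_k+\E A)$ would tend to zero in probability along a subsequence, contradicting (P2) and $\ell'>0$. Hence $V\ge c/2$ outside an event of probability $O(N^{-2}\ln N)$. On $\{V\ge c/2\}$, the Berry--Esseen theorem gives
\[
\Big|\PP(\xi_k\le t\mid\mathcal F_k)-\Phi\Big((t+\E A)\sqrt{d/\E V}\Big)\Big|\le C\Big(\frac{\ln N}{\sqrt N}+\sqrt N\,|A-\E A|+|V-\E V|\Big).
\]
The right-hand side is $O(N^{-1/2}\ln N)$ in $L^2$, and the Gaussian term is deterministic. This proves (P3).

\subsection{Proof of (P4)}

Put $h=N^{-1/2}$. We claim that for some $c_1\in(0,1)$ and $\delta_0>0$,
\begin{equation}\label{anti}
\PP(|\xi_{k+1}-\xi_k|>c_1h\mid\xi_k)\ge\tfrac12
\end{equation}
for all $k<N$ in model (B), and for $k\le\delta_0N$ in model (A). We use that a log-concave density is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}. In model (B), the claim then follows from independence and \eqref{varB}.

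In model (A), choose a factor whose limiting measure is not a point mass. For small $\delta_0$, at least $3\delta_0N$ of its squared singular values lie on each side of some fixed interval. By interlacing, at least $\delta_0N$ entries of $x^{[k+1]}$ do so as well. Condition on $\mathcal F_{k+1}$ and on the other factor. The variable $Z$ in \eqref{Z}, taken at level $k+1$, is log-concave, and
\[
\frac{\Var Z}{(\E Z)^2}=\frac{\langle(\alpha/\langle\alpha\rangle-1)^2\rangle}{d+1}\ge\frac cN .
\]
So $Z/\E Z$ has density at most $C\sqrt N$. Together with $\PP(Z>4\E Z)\le\frac14$, this shows that $\ln Z$ falls in any interval of length $2c_1h$ with probability at most $\frac12$, if $c_1$ is small. This proves \eqref{anti}.

Apply \eqref{exch} with $m=1$ and with $\Psi$ the projection onto $[t-2h,t+2h]$. If $|\xi_k-t|\le h$ and $|D_k|>c_1h$, the integrand is at least $ch^2$. Hence the indices satisfying \eqref{anti} contribute at most $C/h$ to the sum in (P4). This settles model (B).

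In model (A), formula \eqref{GN} shows that $(-\xi_{N+1-k})_k$ has the law of the radial vector with $K_1$ and $K_2$ exchanged. This takes care of the indices $k\ge(1-\delta_0)N+1$. By \eqref{subg}, the remaining indices contribute at most $C\sum_ke^{-\sqrt N|t-t_k|}\le C\sqrt N$. The proof of Proposition~\ref{prop:radial} is complete.\qed

\section{Asymptotic expansion of the average winding number and proof of Theorem~\ref{thm:mean}}\label{sec:mean}

By (P2), $\Upsilon_N/N\to F$ pointwise. The first assertion of the theorem then follows from \eqref{meanexact} by dominated convergence. The last assertion follows from \eqref{meanexact} and the expansion of $\Upsilon_N$, which we now prove.

\subsection{Expansion of the counting function}

Let $t$ range over a compact subset of $\ell((0,1))$. Put $\tau=F_N(t)$, $v=\ell_N'(\tau)$ and $v_1=\ell_N''(\tau)$. Write
\[
k=N\tau+\tfrac12+u\sqrt N,\qquad \eta_k=\sqrt N(\xi_k-t).
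\]
In the bulk, \eqref{subg} gives
\begin{equation}\label{chernoff}
\E e^{-\operatorname{sgn}(u)\eta_k}\le Ce^{-c|u|}.
\end{equation}
Together with \eqref{outside}, this shows that replacing $\PP(\eta_k\le0)$ by $\mathbf 1_{u<0}$ for all $|u|>N^{1/20}$ changes $\Upsilon_N(t)$ by $o(1)$.

Let $0\le u\le N^{1/20}$. The case $u<0$ is the same, with $\PP(\eta_k>0)$ and the line $\operatorname{Re}s=1$. We use
\[
\PP(\eta_k\le0)=-\frac1{2\pi i}\int_{\operatorname{Re}s=-1}\E e^{s\eta_k}\,\frac{\dd s}s ,
\]
and split the line $s=-1+i\zeta$ into three ranges.

For $|\zeta|\le N^{1/20}$, expanding \eqref{cgf} gives
\[
\ln\E e^{s\eta_k}=v\Big(us+\frac{s^2}2\Big)+\frac{v_1s}{6\sqrt N}(3u^2+3us+s^2)+o(N^{-1/2})\,|s|(1+u+|s|)^3 .
\]
The last two terms are $o(1)$, so their exponential can be expanded.

For $N^{1/20}<|\zeta|\le\varepsilon_1\sqrt N$, with $\varepsilon_1$ small, we use that $\operatorname{Re}\ell_N'\ge c$ near $B$. Then \eqref{cgf} gives $|\E e^{s\eta_k}|\le Ce^{-cu-c\zeta^2}$, so this range is negligible.

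For $|\zeta|>\varepsilon_1\sqrt N$, we have $|\E e^{s\eta_k}|=\E e^{-\eta_k}\,|\widehat f(\zeta)|$. Here $f$ is the density of $\eta_k$, tilted by $e^{-\eta_k}$ and centred. It is log-concave. By \eqref{cgf}, every sequence of such densities has a subsequence converging weakly to a nondegenerate Gaussian density $f_\infty$. Weak convergence of log-concave densities implies locally uniform convergence \cite{CS}, and concavity of $\ln f$ then gives locally uniform convergence of the derivatives. Outside a large interval $f$ is monotone on each side, so its variation there is small. Thus $f'\to f_\infty'$ in total variation, and
\[
\sup_{|\zeta|>\varepsilon_1\sqrt N}|\zeta\widehat f(\zeta)|\to0 .
\]
By \eqref{chernoff}, this range contributes $o(N^{-1/2})e^{-cu}$.

Evaluating the Gaussian integrals, we obtain, uniformly for $|u|\le N^{1/20}$,
\begin{equation}\label{edgeworth}
\PP(\xi_k\le t)=\Phi(-u\sqrt v)+\frac{v_1}{6\sqrt N}\Big(\frac1v-u^2\Big)\frac{e^{-vu^2/2}}{\sqrt{2\pi v}}+o(N^{-1/2})\,e^{-c|u|}.
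\end{equation}
We sum over $k$; the mesh in $u$ is $N^{-1/2}$. By the midpoint rule, the first terms add up to $N\tau+O(N^{-1/2})$. The second terms form a Riemann sum of a function with integral zero. The errors add up to $o(1)$. Hence $\Upsilon_N(t)=N\tau+o(1)$.\qed

\subsection{Muttalib--Borodin weights and proof of Corollary~\ref{cor:MB}}

The function $e^{-(\delta+1)x}\exp(-e^{-\gamma x})$ is a P\'olya frequency function of infinite order \cite{Sch}, and $\mathcal M[\omega_i](\lambda)$ is proportional to the Gamma function at $(\lambda+\delta)/\gamma$. The digamma function equals $\ln(x-\frac12)+O(x^{-2})$ at large $x$. Therefore
\[
\ell_N(\tau)=\frac1\gamma\ln\frac{N\tau+c_*}{N(1-\tau)+c_*}+O(N^{-2}),\qquad c_*=\frac{2\delta+1-\gamma}2 .
\]
By Theorem~\ref{thm:mean}, $\Upsilon_N(t)-NF(t)\to c_*(2F(t)-1)$ for every real $t$.

This difference is also bounded uniformly in $t$ and $N$. Indeed, $F(\xi_k)$ has the Beta law with parameters $(k+\delta)/\gamma$ and $(N+1-k+\delta)/\gamma$. The Beta distribution function is monotone in each parameter, and for integer parameters it is a binomial tail. So, for $B'$ binomial with parameters $\lceil N/\gamma\rceil$ and $F(t)$,
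\[
\PP(B'\ge k/\gamma+C)\le\PP(\xi_k\le t)\le\PP(B'\ge k/\gamma-C).
\]
Summing over $k$ gives $|\Upsilon_N-NF|\le C$. Dominated convergence in \eqref{meanexact} now proves \eqref{MB}.\qed

The Beta law also gives $\E\xi_k^2\le C+C\ln^2\frac{k}{N+1-k}$. Hence \eqref{tail} holds for these weights, with $r=2$.

\section{Fluctuations of the winding number and proof of Theorem~\ref{thm:clt}}\label{sec:clt}

Until Section~\ref{sec:circle} we assume that $|\kappa|$ is not constant. We decompose $\Wind$ into angular Fourier modes and show that only modes of order $\sqrt N$ matter. For these we compute all moments from \eqref{det}.

\subsection{Angular modes}

View $\mathsf y=\ln|\kappa|^2$ and $\vartheta=\arg(-\kappa)$ as functions of $\varphi$, where $p=e^{i\varphi}$. Then $\vartheta'$ is bounded, and $\mathsf y'$ is meromorphic with finitely many zeros. In particular, $\mathsf y$ takes each value a bounded number of times.

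Let $\mathcal E\subset\R$ consist of the critical values of $\mathsf y$ and the values of $y$ at which two distinct branches of $\Gamma$ meet. This set is closed and countable. Over each component of $\R\setminus\mathcal E$, the curve $\Gamma$ is a finite union of disjoint analytic graphs $\theta=\vartheta_j(y)$. Let $J_j$ be the signed jump of $n$ across the $j$th graph, so that $|J_j|=J$ there. For $m\ne0$,
\begin{equation}\label{nm}
n_m(y)=\frac1{2\pi im}\sum_jJ_j\,e^{-im\vartheta_j(y)},\qquad |n_m|\le\frac C{|m|}.
\end{equation}

Let $w$ be the density of the image of $|\vartheta'|\,\dd\varphi/2\pi$ under $\mathsf y$. Along a radial segment, $n$ changes by at most the number of crossings with the curve $-\kappa$. Integrating this number over $\theta$ gives
\begin{equation}\label{w}
|n_m(y')-n_m(y)|\le\int_y^{y'}w\qquad(y<y',\ m\in\mathbb Z).
\end{equation}
The function $w$ is integrable. By a change of variables, $\int w^q\le C\int_0^{2\pi}|\mathsf y'|^{1-q}\dd\varphi<\infty$ for $q>1$ close enough to $1$. We fix such a $q<2$. If $ab$ has zeros, we also require $2-q\ge2/(1+r)$.

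Put $X_m=\sum_jn_m(y_j)e^{im\theta_j}$. By \eqref{linear}, rotation invariance and Parseval's identity, $\Wind=\sum_mX_m$ is an orthogonal series in $L^2$. Also $X_{-m}=\overline{X_m}$.

\subsection{Low and high modes}

\begin{lemma}\label{lem:modes}
We have $\E|X_m|^2\le CN/m^2$ for $m\ge1$, and
\[
\E|X_m|^2\le C\big(\sqrt N/m\big)^{2-q}\quad(1\le m\le\sqrt N),\qquad \Var X_0\le CN^{1-q/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{crude} and \eqref{nm}. Let $h=N^{-1/2}$ and $1\le m\le1/h$. Let $g$ satisfy \eqref{w} and $|g|\le C/m$. We claim that
\begin{equation}\label{incr}
\sum_k\E|g(\xi_{k+m})-g(\xi_k)|^2\le C(mh)^{q-2}.
\end{equation}
Let $I_k$ be the interval between $\xi_k$ and $\xi_{k+m}$. By H\"older's inequality,
\[
|g(\xi_{k+m})-g(\xi_k)|^2\le Cm^{q-2}\Big(\int_{I_k}w\Big)^q\le Cm^{q-2}|D_k|^{q-1}\int_{I_k}w^q .
\]
We distinguish three cases.
\begin{itemize}
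\item If $|D_k|\le h$, then $\int_{I_k}w^q\le\int w(t)^q\,\mathbf 1_{|\xi_k-t|\le h}\,\dd t$. By (P4), these terms contribute at most $C(mh)^{q-2}$.
\item If $h<|D_k|\le1/m$, then $|D_k|^{q-1}\le Ch^{q-2}m^{-1}\tanh(m|D_k|/2)$. By \eqref{exch} with $\Psi'=w^q$, these terms contribute at most $C(mh)^{q-2}$.
\item If $|D_k|>1/m$, the squared increment is at most $Cm^{-1}\tanh(m|D_k|/2)\int_{I_k}w$. By \eqref{exch} with $\Psi'=w$, these terms contribute at most $C$.
\end{itemize}
This proves \eqref{incr}.

We now apply \eqref{fine} with $g=n_m$; it remains to bound its last term. For $R\ge1$, let $\Psi$ be the projection onto $[-R-1,R+1]$. If $|\xi_k|\le R$, then
\[
\tanh\frac{m|D_k|}2\le m\min(|D_k|,1)\le m\,|\Psi(\xi_{k+m})-\Psi(\xi_k)| .
\]
By \eqref{exch} and \eqref{nm}, the terms with $|\xi_k|\le R$ contribute at most $CR$. If $ab$ has no zero, all $n_m$ with $m\neq0$ vanish outside a fixed interval, and we take $R$ constant. Otherwise, by \eqref{tail} and Lemma~\ref{lem:law}, the terms with $|\xi_k|>R$ contribute at most $CNR^{-r}/m^2$. We then take $R=(\sqrt N/m)^{2/(1+r)}$. In both cases the second bound of the lemma follows.

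Finally, $X_0$ has the law of $\sum_kn_0(\xi_k)$. The function $n_0$ is a difference of two bounded nondecreasing functions satisfying \eqref{w}. For each such function $g$, two applications of (P1) give
\[
\Var\sum_kg(\xi_k)\le\sum_k\Var g(\xi_k)\le\sum_{k=1}^{N-1}\Var\big(g(\xi_{k+1})-g(\xi_k)\big).
\]
Now use \eqref{incr} with $m=1$.
\end{proof}

Fix $\epsilon\in(0,1)$ and a continuous function $\chi:\R\to[0,1]$ with compact support in $\ell((0,1))\setminus\mathcal E$. Define the real function $f$ and the statistic $X$ by
\[
f=\chi(y)\sum_{\epsilon\sqrt N\le|m|\le\sqrt N/\epsilon}n_m(y)e^{im\theta},\qquad X=\sum_jf(z_j).
\]
Use Lemma~\ref{lem:modes} for the omitted modes, and \eqref{crude} with $g=(1-\chi)n_m$ for the others. By orthogonality and (P2),
\begin{equation}\label{approx}
\limsup_{N\to\infty}\frac{\Var(\Wind-X)}{\sqrt N}\le C\epsilon^{q-1}+\frac C\epsilon\int_0^1\big(1-\chi(\ell(\tau))\big)\dd\tau ,
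\end{equation}
with $C$ independent of $\epsilon$ and $\chi$. The right-hand side can be made arbitrarily small by choosing first $\epsilon$ and then $\chi$.

\subsection{Modes of order $\sqrt N$}

In this subsection the constants may depend on $\epsilon$ and $\chi$. Define random variables $\mathcal C_j$ by
\[
\ln\det M(e^{sf})=\sum_{j\ge1}\mathcal C_j\,\frac{s^j}{j!}.
\]
Differentiating \eqref{det} at $s=0$ gives
\begin{equation}\label{moments}
\E X^j=\E\sum_{\Pi}\ \prod_{S\in\Pi}\mathcal C_{|S|},
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,j\}$. We have $\mathcal C_1=\tr M(f)=0$, because $f_0=0$.

\begin{lemma}\label{lem:Cj}
For each $j\ge2$, the variables $\mathcal C_j/\sqrt N$ are bounded in every $L^p$, $p<\infty$.
\end{lemma}

\begin{proof}
Since $M(1)$ is the identity, $\mathcal C_j$ is a fixed linear combination of traces
\[
\tr M(f^{j_1})\cdots M(f^{j_l})=\sum_{k_1,\dots,k_l}\ \prod_{i=1}^l(f^{j_i})_{k_i-k_{i+1}}(\xi_{k_i})\;e^{(k_{i+1}-k_i)\xi_{k_i}/2},
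\]
where $j_i\ge1$, $\sum_ij_i=j$ and $k_{l+1}=k_1$. By \eqref{nm}, $\sum_m|f_m|\le C$ and $|f_m|\le C/\sqrt N$. Hence $|(f^{j_i})_m|\le C/\sqrt N$, and this coefficient vanishes for $|m|>j\sqrt N/\epsilon$. So there are $O(N^{(l+1)/2})$ terms, each with a prefactor $O(N^{-l/2})$.

A term vanishes unless all $\xi_{k_i}$ lie in the support of $\chi$, and then its exponential factor is at most $e^{C\sqrt N}$. By \eqref{outside}, the terms with an index outside a suitable bulk are negligible in $L^p$. In the bulk, the exponent equals $\frac12\sum_i(k_{i+1}-k_i)(\xi_{k_i}-t_{k_1})$. Its exponential is bounded in $L^p$, by \eqref{subg} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:C2}
The variable $\mathcal C_2/\sqrt N$ converges in $L^2$ to
\[
\sigma^2_{\epsilon,\chi}=\frac1{2\pi^2}\int_0^1\dd\tau\,\chi(y)^2\sum_jJ_j^2\int_\epsilon^{1/\epsilon}\frac{1-\exp\big[-u^2\ell'(\tau)\big(\frac14+\vartheta_j'(y)^2\big)\big]}{u^2}\,\dd u,\qquad y=\ell(\tau).
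\]
\end{lemma}

\begin{proof}
We have $\mathcal C_2=\tr M(f^2)-\tr M(f)^2$. Up to negligible terms outside the bulk, this equals $2\sum_k\sum_{m>0}G_{k,m}$, where
\[
G_{k,m}=|f_m(\xi_k)|^2-\overline{f_m(\xi_k)}\,f_m(\xi_{k+m})\,e^{-m(\xi_{k+m}-\xi_k)/2}.
\]
Put $u=m/\sqrt N$, $v=\ell'(k/N)$, $\eta=\sqrt N(\xi_k-t_k)$ and $\eta'=\sqrt N(\xi_{k+m}-t_k)$. Insert \eqref{nm} and expand the graphs around $t_k$. Uniformly in $k$ and $m$, up to an error $o(1)$ in $L^2$,
\[
NG_{k,m}=\frac{\chi^2}{4\pi^2u^2}\sum_{j,l}J_jJ_l\,e^{im(\vartheta_j-\vartheta_l)}\Big(e^{iu(\vartheta_j'-\vartheta_l')\eta}-e^{iu(\vartheta_j'\eta-\vartheta_l'\eta')-u(\eta'-\eta)/2}\Big).
\]
Here $\chi$, the $\vartheta_j$ and the $\vartheta_j'$ are evaluated at $t_k$.

By (P2) and (P3), $\eta$ and $\eta'$ are asymptotically independent Gaussian variables, with means $0$ and $uv$ and common variance $v$. The bound \eqref{subg} supplies uniform integrability. For $j=l$, the expectation of the bracket is therefore, up to $o(1)$,
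\[
1-\exp\big[-(\tfrac12+i\vartheta_j')u^2v+(\tfrac12+i\vartheta_j')^2u^2v\big]=1-\exp\big[-u^2v(\tfrac14+\vartheta_j'^2)\big].
\]
For $j\ne l$ it is a smooth function of $u$, again up to $o(1)$. On the support of $\chi$, the difference $\vartheta_j-\vartheta_l$ stays away from $2\pi\mathbb Z$. Summation by parts then shows that the sum of these terms over $m$ is $o(\sqrt N)$. Taking Riemann sums, we get $\E\,\mathcal C_2/\sqrt N\to\sigma^2_{\epsilon,\chi}$.

There are $O(N^{3/2})$ terms $G_{k,m}$, each $O(1/N)$ in $L^4$. If $k,k+m,k',k'+m'$ are distinct, the four rescaled variables are asymptotically independent. So the covariance of $NG_{k,m}$ and $NG_{k',m'}$ is $o(1)$, uniformly. Pairs sharing an index form a fraction $O(1/N)$ of all pairs. Hence $\Var\mathcal C_2=o(N)$.
\end{proof}

By Lemma~\ref{lem:Cj} and $\mathcal C_1=0$, only pairings contribute to \eqref{moments} at order $N^{j/4}$. The two lemmas together give $\mathcal C_2/\sqrt N\to\sigma^2_{\epsilon,\chi}$ in every $L^p$. Thus all moments of $N^{-1/4}X$ converge to those of $\mathcal N(0,\sigma^2_{\epsilon,\chi})$.

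Now let $\chi\uparrow1$ on $\ell((0,1))\setminus\mathcal E$, and then let $\epsilon\downarrow0$. Since $\int_0^\infty(1-e^{-cu^2})u^{-2}\dd u=\sqrt{\pi c}$, monotone convergence gives
\[
\sigma^2_{\epsilon,\chi}\longrightarrow\frac1{2\pi^{3/2}}\int_{\ell((0,1))}\sum_jJ_j^2\sqrt{F'(y)}\,\sqrt{\tfrac14+\vartheta_j'(y)^2}\;\dd y .
\]
On a graph we have $|\dd z|/|z|=(\frac14+\vartheta_j'^2)^{1/2}\dd y$, so this limit is $\sigma^2$. It is finite by \eqref{approx}, because $\Var\Wind=O(\sqrt N)$ by Lemma~\ref{lem:modes}. The approximation \eqref{approx} then transfers both the variance and the limit law from $X$ to $\Wind$.

\subsection{Curves of constant modulus}\label{sec:circle}

Suppose that $\ln|\kappa|^2=t\in\ell((0,1))$ is constant. Then $J=|\deg\kappa|$. By Lemma~\ref{lem:law}, $\Wind$ has the law of a constant plus $\deg\kappa\cdot\sum_kI_k$, where $I_k=\mathbf 1_{\xi_k\le t}$.

Use the variable $u$ of Section~\ref{sec:mean} and fix $R>0$. By (P1), \eqref{outside} and \eqref{chernoff}, the sum of the $I_k$ over $|u|>R$ has variance at most $Ce^{-cR}\sqrt N+o(1)$. Put $\pi_k=\E[I_k\mid\xi_1,\dots,\xi_{k-1}]$ and write
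\[
\sum_{|u|\le R}(I_k-\E I_k)=\sum_{|u|\le R}(I_k-\pi_k)+\sum_{|u|\le R}(\pi_k-\E I_k).
\]
By (P3), the last sum is $O(\ln N)$ in $L^2$. The first sum on the right is a martingale with bounded increments. By (P3) and \eqref{edgeworth}, its conditional variance satisfies
\[
\frac1{\sqrt N}\sum_{|u|\le R}\pi_k(1-\pi_k)\longrightarrow\int_{-R}^R\Phi(u\sqrt v)\,\Phi(-u\sqrt v)\,\dd u\quad\text{in }L^2,\qquad v=\frac1{F'(t)} .
\]
The martingale central limit theorem \cite[Corollary 3.1]{HH} therefore applies. As $R\to\infty$, the integral tends to $(\pi v)^{-1/2}$. The limiting variance is thus $J^2\sqrt{F'(t)/\pi}$, which agrees with \eqref{sigma}. This completes the proof of Theorem~\ref{thm:clt}.\qed

\section{Conclusion}\label{sec:concl}

The Gaussian law of the winding number on the scale $N^{1/4}$ holds far beyond the Ginibre model, and it does not need a determinantal structure. In the models considered, the variance depends on the ensemble only through the limiting density $\rho$. In the bulk, the constant term of the mean comes entirely from the $1/N$ correction to the quantile function $\ell_N$.

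Some cases remain open. When $\Gamma$ leaves the open ring we obtain the full central limit theorem, unless $\Gamma$ lies on a centred circle. For such curves, however, we determine only the leading asymptotic order of the mean, except for Muttalib--Borodin weights. The proofs use bi-unitary invariance throughout. They do not cover matrices with independent non-Gaussian entries, fields built from more than two matrices, or the classes BDI and CII.

\appendix

\section{Mellin transform of the radial variables}

In both appendices, $\xi$ is the radial vector of one isotropic matrix with deterministic squared singular values $x_1,\dots,x_N$. Let $T_k$ be the $k$th smallest of $N$ independent positive random variables with distribution functions $t/(t+x_j)$. Let $T_k^0$ be the same variable when all $x_j=1$.

\begin{lemma}\label{lem:mellin}
For $-k<\operatorname{Re}s<N+1-k$ we have $\E e^{s\xi_k}=\E\,T_k^s/\E\,(T_k^0)^s$. Moreover, $\Cov(\xi_k,\xi_l)\ge-(k-l)^{-2}$ for $k\ne l$.
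\end{lemma}

\begin{proof}
By continuity we may take the $x_j$ distinct. Integrating over the polytope $\mathcal P$ row by row gives the Gelfand--Naimark formula (see \cite{KK1}),
\begin{equation}\label{GN}
\E e^{\sum_ks_k\xi_k}=\frac{\det[x_j^{\lambda_k}]}{\det[x_j^{k-1}]}\,\frac{\Delta(0,1,\dots,N-1)}{\Delta(\lambda)},\qquad\lambda_k=k-1+s_k .
\end{equation}
Let $\mathcal L_k(\lambda)$ be the coefficient of $x^{k-1}$ in the polynomial of degree less than $N$ that interpolates $x^\lambda$ at $x_1,\dots,x_N$. The ratio of determinants in \eqref{GN} equals $\det[\mathcal L_k(\lambda_l)]$, and $\mathcal L_k(l-1)=\delta_{kl}$.

For $-1<s<0$ we have
\[
x^{k-1+s}=-\frac{\sin\pi s}\pi\int_0^\infty t^s\,\frac{x^{k-1}}{x+t}\,\dd t .
\]
With $Q(x)=\prod_j(x_j-x)$, the interpolant of $x^{k-1}/(x+t)$ is
\[
\frac{x^{k-1}-(-t)^{k-1}Q(x)/Q(-t)}{x+t}.
\]
In terms of the elementary symmetric polynomials $e_i$, its coefficient of $x^{k-1}$ is
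\[
\frac1t\Big(1-\frac{\sum_{i<k}e_{N-i}(x_1,\dots,x_N)\,t^i}{\prod_j(x_j+t)}\Big)=\frac{\PP(T_k\le t)}t .
\]
Integrating over $t$ gives
\[
\mathcal L_k(k-1+s)=\frac{\sin\pi s}{\pi s}\,\E\,T_k^s ,
\]
and this extends analytically to the whole strip. By \eqref{GN}, the ratio $\E e^{s\xi_k}/\E T_k^s$ does not depend on $x$. Letting all $x_j\to1$ proves the first claim.

Now differentiate the logarithm of \eqref{GN} with respect to $s_k$ and $s_l$ at $s=0$. This gives
\[
\Cov(\xi_k,\xi_l)=-\mathcal L_k'(l-1)\,\mathcal L_l'(k-1)-\frac1{(k-l)^2}=\frac{\E T_k^{\,l-k}\;\E T_l^{\,k-l}-1}{(k-l)^2},
\]
which proves the second claim.
\end{proof}

\section{Saddle point analysis}

\begin{lemma}\label{lem:saddle}
Suppose that the empirical measures $\mu_N$ of the $x_j$ converge weakly to a probability measure $\mu$ on $(0,\infty)$. Then $\ell_{\mu_N}\to\ell_\mu$ uniformly on a complex neighbourhood of $B$, and \eqref{cgf} holds with $\ell_N=\ell_{\mu_N}$.
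\end{lemma}

\begin{proof}
Put $\Lambda(y)=\sum_j\ln(e^y+x_j)$ and $P_j(y)=e^y/(e^y+x_j)$. Then $\Lambda'/N=N^{-1}\sum_jP_j$ converges locally uniformly in the strip $|\operatorname{Im}y|<\pi$, and the limit has a positive derivative on $\R$. So the inverse function $u_N=u_{\mu_N}$ converges to $u=u_\mu$ uniformly near $B$. This gives the first claim. By compactness, it suffices to prove \eqref{cgf} when $k/N\to\tau\in B$.

Let $\nu(y)$ be the number of the $N$ independent variables that lie below $e^y$. It is a sum of independent Bernoulli variables with parameters $P_j(y)$. Differentiating $\PP(\nu(y)\ge k)$ shows that $\ln T_k$ has a density proportional to
\[
e^{ky-\Lambda(y)}H(y),\qquad H(y)=\frac1N\sum_jQ_j\,(1-P_j(y)).
\]
Here $Q_j$ is the conditional probability, given $\nu(y)=k$, that the $j$th variable lies below $e^y$. It does not depend on $y$. Evaluate it at $y_0=u_N(k/N)$, where $\nu(y_0)$ has mean $k$ and variance of order $N$. The local limit theorem for Bernoulli sums gives $Q_j=P_j(y_0)(1+o(1))$, uniformly in $j$. Hence, with $P(y)=e^y/(e^y+x)$,
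\[
H(y)\longrightarrow H_\infty(y)=\int P(u(\tau))\,(1-P(y))\,\dd\mu
\]
locally uniformly in the strip.

For $|s|\le\varepsilon_0N$, move the contour in $\int e^{(k+s)y-\Lambda(y)}H(y)\,\dd y$ to the horizontal line through the saddle point $u_N((k+s)/N)$. For $|\operatorname{Im}y|<\pi/2$ the function $H$ is bounded, and
\[
\operatorname{Re}\Lambda''(y)=\sum_j\operatorname{Re}\frac1{2+2\cosh(y-\ln x_j)}>0 .
\]
So the real part of the exponent is concave along this line, with curvature of order $N$ near the saddle point. Laplace's method therefore applies uniformly in $s$. Dividing by the value at $s=0$ gives
\[
\E T_k^s=\exp\Big(\int_0^su_N\Big(\frac{k+s'}N\Big)\dd s'\Big)\,\mathcal A_N\Big(\frac sN\Big).
\]
The function $\mathcal A_N$ is analytic, $\mathcal A_N(0)=1$, and uniformly on a disc
\[
\mathcal A_N(\varsigma)\longrightarrow\mathcal A(\varsigma)=\frac{H_\infty(u(\tau+\varsigma))}{H_\infty(u(\tau))}\Big(\frac{u'(\tau+\varsigma)}{u'(\tau)}\Big)^{1/2}.
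\]
Evaluating $P$ at $u(\tau)$, we have $H_\infty(u(\tau))=1/u'(\tau)=\int P(1-P)\,\dd\mu$. Therefore
\[
\mathcal A'(0)=-u'(\tau)^2\int\Big(P^2(1-P)+\tfrac12P(1-P)(1-2P)\Big)\dd\mu=-\tfrac12u'(\tau).
\]
By Cauchy's estimates, after decreasing $\varepsilon_0$,
\[
\ln\mathcal A_N(s/N)=-\frac{u'(\tau)\,s}{2N}+o\Big(\frac{|s|}N\Big)+O\Big(\frac{|s|^2}{N^2}\Big).
\]
Up to the same errors, the first term is the effect of replacing $k$ by $k-\frac12$ in the integral. Thus $\ln\E T_k^s$ satisfies \eqref{cgf} with $u_N$ in place of $\ell_N$. The same holds for $T_k^0$, with $\ln\frac\tau{1-\tau}$ in place of $u_N(\tau)$. Subtracting the two expansions and using Lemma~\ref{lem:mellin} completes the proof.
\end{proof}

\end{document}
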